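# Covers of groups by cosets of subnormal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{a_iG_i\}_{i=1}^k$ be a minimal $m$-cover of a group $G$ by cosets of subnormal subgroups, and let $H=\bigcap_{i=1}^kG_i$. Under a coprimality or cyclicity hypothesis, Z.-W. Sun proved that $k\ge m+\sum_S(|S|-1)$, where $S$ runs over the composition factors from $H$ to $G$. We remove the hypothesis. The inequality holds in general once, for certain exceptional primes $p$, the term $p-1$ is replaced by an explicit $\lambda(p)\sim 2p/(3\log_2p)$. No prime is exceptional under Sun's hypothesis. The term cannot exceed $(p+1)/2$, and the best earlier term, for abelian $G$ and $m=1$, was of order $\log p$. It follows that $[G:H]\le 4^{k-m}$. The method also gives the Alon–Jaeger–Tarsi conjecture for all primes $p\ge 11$.

## 1. Introduction

Consider a finite system
$$\mathcal A=\{a_iG_i\}_{i=1}^k \tag{1.1}$$
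of left cosets in a group $G$. For $J\subseteq[1,k]=\{1,\dots,k\}$ and $x\in G$, put
$$G_J=\bigcap_{j\in J}G_j,\qquad J^*(x)=\{j\in J: x\in a_jG_j\},$$
where $G_\emptyset=G$. Throughout, $H=G_{[1,k]}$.

We use the terminology of Sun [S06]. The *covering multiplicity* $m(\mathcal A)$ is the least value of $|[1,k]^*(x)|$. The system is an *$m$-cover* if $m(\mathcal A)\ge m$, and a *minimal* one if no proper subsystem is an $m$-cover. A *cover* is a 1-cover. The system is a *regular cover* if for each $J\subsetneq[1,k]$, the empty set included, some $J^*(g)$ differs from all the sets $[1,k]^*(x)$. Minimal $m$-covers are regular and have covering multiplicity $m$.

Neumann [N54] proved that $[G:H]$ is finite for a minimal cover, and Tomkinson [T87] found the sharp bound $[G:H]\le k!$. This bound holds for every regular cover [S06, Remark 2.1].

For subnormal subgroups $L\le K$ of finite index in $G$, let
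$$d(K,L)=\sum_S(|S|-1), \tag{1.2}$$
where $S$ runs over the factors of a composition series from $L$ to $K$. The main theorem of [S06] is the following.

**Theorem 1.1** (Z.-W. Sun, 2006). *Let (1.1) be a regular cover of $G$. Assume that every pair $G_i,G_j$ consists either of subnormal subgroups with $\gcd([G:G_i],[G_i:G_i\cap G_j])=1$, or of normal subgroups with $G/(G_i\cap G_j)$ cyclic. Then $k\ge m(\mathcal A)+d(G,H)$.*

Without such a hypothesis, sharp bounds are known for the individual indices. For a minimal $m$-cover of an abelian group, Lettl and Sun [LS08] proved that $k\ge m+d(G,G_i)$; for $m=1$ see also Szegedy [Sz07]. Sambale [Sa26] recently proved that $[G:G_i]\le2^{k-1}$ for a minimal cover of any group.

Much less is known about the intersection. Let (1.1) be a minimal cover of an abelian group, with $[G:H]=\prod_tp_t^{\alpha_t}$. Szegedy [Sz07] showed that $k\ge1+\sum_t\alpha_t$. Nagy, Pach and Tomon [NPT21] raised the contribution of a prime factor $p$ from $1$ to order $\log p/\log\log p$. In the later preprint [NPT22] they raised it to order $\log p$, as Pyber had conjectured for subgroups and Szegedy for cosets.

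**Theorem 1.2** (J. Nagy, P. P. Pach and I. Tomon, 2022). *There is an absolute constant $C$ such that $[G:H]\le C^k$ for every minimal cover (1.1) of an abelian group.*

We raise this contribution to order $p/\log p$, for subnormal subgroups of any group and for any covering multiplicity. Neither Theorem 1.1 nor Theorem 1.2 is used in the proof.

**Definition 1.1.** Suppose that the $G_i$ are subnormal and of finite index. A prime $p$ is *exceptional* for (1.1) if, for some $i$ and $j$, the group $C_p$ is a composition factor both from $G_i\cap G_j$ to $G_i$ and from $G_i\cap G_j$ to $G_j$. Put
$$\lambda(p)=\frac{2(p+1)}{3\log_2\bigl(4(p+1)/3\bigr)}. \tag{1.3}$$
For a set $P$ of primes, $d_P(K,L)$ is the sum (1.2) with $|S|-1$ replaced by $\lambda(p)$ whenever $|S|=p\in P$.

We have $1\le\lambda(p)\le p-1$. By the Jordan–Hölder theorem, $d_P$ is additive along chains of subnormal subgroups. Our main result is as follows.

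**Theorem 1.3.** *Let (1.1) be a regular cover of a group $G$ with all $G_i$ subnormal, and let $P$ be a set of primes containing the exceptional ones. Then*
$$k\ge m(\mathcal A)+d_P(G,H). \tag{1.4}$$

*Remark* 1.1. (a) Theorem 1.1 is contained in the case $P=\emptyset$. Indeed, suppose that $G_i,G_j$ make $p$ exceptional. Then $p$ divides $[G_i:G_i\cap G_j]$, and by Lemma 3.2 below it also divides $[G:G_i]$. Moreover $G/(G_i\cap G_j)$ cannot be cyclic, since it would have two distinct subgroups of order $p$.

(b) If $q$ is the largest exceptional prime, then (1.4) gives
$$k\ge m(\mathcal A)+\frac{2\,d(G,H)}{3\log_2(2q)}.$$

**Corollary 1.1.** *Let (1.1) be a minimal $m$-cover of $G$ with all $G_i$ subnormal, and let $[G:H]=\prod_tp_t^{\alpha_t}$. Then*
$$k\ge m+\sum_t\alpha_t\lambda(p_t)\qquad\text{and}\qquad [G:H]\le4^{k-m}.$$

*Proof.* The first inequality follows from (1.4), since $uv-1\ge(u-1)+(v-1)$ for $u,v\ge1$ and $p-1\ge\lambda(p)$. For the second we need $\lambda(p)\ge\frac12\log_2p$. For $p=2,3,5,7$ we have $\lambda(p)=1,\ 1.10\ldots,\ 4/3,\ 1.56\ldots$, which suffices. For $p\ge11$ put $x=4(p+1)/3\ge16$. Then $\lambda(p)=x/(2\log_2x)\ge\frac12\log_2x$. ∎

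Subnormality cannot be omitted, because Tomkinson's bound $k!$ is attained. The next example shows that $\lambda(p)$ is optimal up to a factor $O(\log p)$.

*Example* 1.1. Let $p$ be an odd prime, let $n\ge3$ be odd, and read subscripts modulo $n$. In $\mathbb F_p^n$ take the $n(p+1)/2$ subgroups
$$x_i=0\qquad\text{and}\qquad x_i=sx_{i+1}\quad(s\text{ a nonzero square}).$$
Their intersection is trivial. They form a cover, since $n$ ratios $x_i/x_{i+1}$ with product $1$ cannot all be nonsquares. Each subgroup has a point lying in no other: impose its equation, keep the remaining coordinates nonzero, and make all other ratios of consecutive nonzero coordinates nonsquares.

Thus Theorem 1.3 fails with $(p+1)/2$ in place of $\lambda(p)$. For $n=3$ this cover is the dual of the classical projective triangle (cf. [B94]). For $p\ge5$ it contradicts the conjecture of Guo and Sun [S06, Conjecture 1.1], which would require $k>2p-1$. Corollary 1.1 gives the conjectured bound up to a logarithmic factor.

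The essential case of Theorem 1.3 concerns hyperplanes.

**Theorem 1.4.** *If $k$ affine hyperplanes form a minimal cover of $\mathbb F_p^n$ and their normal vectors span $\mathbb F_p^n$, then $k\ge1+\lambda(p)n$.*

The same argument gives our third result.

**Theorem 1.5.** *Let $M_1,\dots,M_r\in GL_n(\mathbb F_p)$, and let $a\le(p+1)/3$ be a positive integer with*
$$ra\log_2\frac{4(p+1)}{3a}\le\frac{2(p+1)}3. \tag{1.5}$$
*Given sets $T_{ij}\subseteq\mathbb F_p$ of size at most $a$, there is an $x\in\mathbb F_p^n$ with $(M_jx)_i\notin T_{ij}$ for all $i$ and $j$.*

*Remark* 1.2. For $r=2$, condition (1.5) holds whenever $a\le(p+1)/12$. In [NPT22, Theorem 1.4] the number of forbidden values is a small power of $p$. Taking $a=1$ gives the Alon–Jaeger–Tarsi conjecture [AT89] for $p\ge11$. Nagy and Pach [NP25] proved it for $p>61$ with $p\ne79$.

We are not able to remove the logarithm from (1.3), and we leave this open.

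**Conjecture 1.1.** *There is an absolute constant $c>0$ such that $k\ge m(\mathcal A)+c\,d(G,H)$ for every regular cover (1.1) with all $G_i$ subnormal.*

For hyperplanes this question is, to our knowledge, due to Nagy, Pach and Tomon.

Section 2 studies products of linear forms that vanish modulo $p$th powers. Theorems 1.3–1.5 are deduced in Section 3.

## 2. Products of Linear Forms Modulo $p$th Powers

Fix a prime $p$ and put
$$\theta=\frac{p+1}3,\qquad\beta=p-\theta.$$
Then $1\le\theta\le\beta$ and $2(\beta-\theta)=\beta-1$.

For a finite-dimensional $\mathbb F_p$-space $V$, let $A(V)$ be its symmetric algebra modulo the ideal generated by all $v^p$ with $v\in V$. For *every* basis $x_1,\dots,x_n$ of $V$,
$$A(V)=\mathbb F_p[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p).$$
Hence $A(V)/WA(V)=A(V/W)$ for each subspace $W$. For $0\ne v\in V$ and $0\le c\le p$ we also have
$$\{g\in A(V):v^{p-c}g=0\}=v^cA(V). \tag{2.1}$$

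A *weighted system* in $V$ is a finite family $\mathcal M=\{(v_i,c_i)\}_{i\in E}$ of nonzero vectors $v_i$ with integer weights $1\le c_i\le p$. The system $\mathcal M/W$ in $V/W$ consists of the images of those $v_i$ not in $W$, with the same weights.

A *line* means a one-dimensional subspace. For each line containing some $v_i$, take the largest weight occurring on it, and let $\mu(\mathcal M)$ be the sum of these numbers. This is the degree of the least common multiple of the $v_i^{c_i}$ in the symmetric algebra. Define
$$b(\mathcal M)=\min_{W\le V}\bigl(\mu(\mathcal M/W)+\theta\dim W\bigr).$$
Restricting the minimum to subspaces containing a given $W$ shows that
$$b(\mathcal M/W)\ge b(\mathcal M)-\theta\dim W. \tag{2.2}$$

We shall prove that a nonzero homogeneous common multiple of the $v_i^{c_i}$ in $A(V)$ has degree at least $b(\mathcal M)$. For the induction we place the common multiples in a complex.

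Call $I\subseteq E$ *$W$-independent* if the vectors $v_i$ $(i\in I)$ are linearly independent modulo $W$. Put $A_I=A(V)/(v_i^{c_i}:i\in I)$. Let $\varepsilon_I$ be the exterior product of symbols $\varepsilon_i$ $(i\in I)$, taken in a fixed order. Define a cochain complex $D(W)$ by
$$D(W)^s=\bigoplus_{\substack{I\ W\text{-independent}\\ |I|=s}}A_I\,\varepsilon_I,\qquad \partial(g\,\varepsilon_I)=\sum_i g\,\varepsilon_i\wedge\varepsilon_I .$$
The last sum is over those $i\notin I$ for which $I\cup\{i\}$ is $W$-independent, and $g$ is read in $A_{I\cup\{i\}}$. Subsets of $W$-independent sets are $W$-independent, so $\partial^2=0$. The map $\partial$ is $A(V)$-linear and preserves polynomial degree. Write $C(\mathcal M)=D(0)$. Then
$$H^0(C(\mathcal M))=\bigcap_{i\in E}v_i^{c_i}A(V). \tag{2.3}$$

**Definition 2.1.** A complex $X$ of graded vector spaces is *$h$-high* if the degree $t$ component of $H^s(X)$ vanishes whenever $t+\beta s<h$.

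Raising all degrees $t$ by $e$ raises $h$ by $e$, and raising all indices $s$ by $e$ raises $h$ by $\beta e$. For an exact sequence $0\to X\to Y\to Z\to0$ of such complexes, the long exact cohomology sequence gives two rules.

(R1) If $X$ and $Z$ are $h$-high, then $Y$ is $h$-high.

(R2) If $Y$ is $h$-high and $X$ is $(h+\beta)$-high, then $Z$ is $h$-high.

**Lemma 2.1.** *Suppose that $C(\mathcal M/W)$ is $h$-high. Let $N$ be a finite-dimensional graded $A(W)$-module concentrated in degrees $\ge e$. Then $N\otimes_{A(W)}D(W)$ is $(h+e)$-high.*

*Proof.* Let $I$ be $W$-independent. Choose a basis of $V$ containing a basis of $W$ and the $v_i$ with $i\in I$. This shows that $A_I$ is free over $A(W)$, and that $A_I/WA_I$ is the corresponding summand of $C(\mathcal M/W)$. So tensoring with $D(W)$ is exact and sends $\mathbb F_p$ to $C(\mathcal M/W)$. The module $N$ has a filtration by graded submodules whose factors are copies of $\mathbb F_p$ in degrees $\ge e$. Now apply (R1). ∎

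**Theorem 2.1.** *For every weighted system $\mathcal M$, the complex $C(\mathcal M)$ is $b(\mathcal M)$-high.*

*Proof.* We use induction on $|E|$, for all $V$ at once. Write $b=b(\mathcal M)$. If $E=\emptyset$, then $b=0$ and the complex is $A(V)$ placed at $s=0$, so the claim holds.

Let $E\ne\emptyset$. Suppose that $W$ contains some $v_i$ and that $N$ is as in Lemma 2.1. The induction hypothesis applies to $\mathcal M/W$, so (2.2) and Lemma 2.1 show that
$$N\otimes_{A(W)}D(W)\quad\text{is}\quad(b+e-\theta\dim W)\text{-high}. \tag{2.4}$$

If two of the vectors are proportional, let $j$ index the one of smaller weight (either one if the weights are equal). Otherwise choose any $j\in E$. Put $v=v_j$, $c=c_j$ and $D=D(\langle v\rangle)$. Let $\mathcal M'$ be $\mathcal M$ with the $j$th member removed.

The summands of $C(\mathcal M)$ with $j\in I$ form a subcomplex $X$, and $C(\mathcal M)/X=C(\mathcal M')$. Writing their basis elements as $\varepsilon_{I\setminus\{j\}}\wedge\varepsilon_j$ identifies $X$ with $D/v^cD$, with $s$ raised by $1$.

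*Case 1: $v$ is proportional to some $v_i$ with $i\neq j$ and $c_i\ge c$.*

Then $\mu(\mathcal M'/W)=\mu(\mathcal M/W)$ for all $W$. So $b(\mathcal M')=b$, and $C(\mathcal M')$ is $b$-high by induction. By (2.4), $X$ is $(b-\theta+\beta)$-high, hence $b$-high. By (R1), $C(\mathcal M)$ is $b$-high.

*Case 2: no two of the vectors are proportional.*

Let $Q$ be the sum of the summands $A_I\varepsilon_I$ for which $j\notin I$ and $v$ lies in the span of the $v_i$ $(i\in I)$. It is a subcomplex of both $C(\mathcal M)$ and $C(\mathcal M')$, and $C(\mathcal M')/Q=D$.

For each such $I$, the expansion of $v$ in the independent vectors $v_i$ $(i\in I)$ has a well-defined support $J\subseteq I$. This support does not change when $I$ is enlarged. So $Q$ is a direct sum of complexes $Q_J$, one for each support that occurs. In the present case $|J|\ge2$.

Let $W_J$ be the span of the $v_i$ with $i\in J$. The summands of $Q_J$ are indexed by the sets $I'\cup J$ with $I'$ being $W_J$-independent. Hence $Q_J$ is isomorphic to
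$$\bigl(A(W_J)/(v_i^{c_i}:i\in J)\bigr)\otimes_{A(W_J)}D(W_J)$$
with $s$ raised by $|J|$. By (2.4), it is $(b+(\beta-\theta)|J|)$-high. Since $|J|\ge2$ and $2(\beta-\theta)=\beta-1$, we conclude that
$$Q\quad\text{is}\quad(b+\beta-1)\text{-high}. \tag{2.5}$$

Removing the $j$th member lowers each $\mu(\mathcal M/W)$ by at most $c$. So $C(\mathcal M')$ is $(b-c)$-high by induction. As $c\ge1$, (2.5) and (R2) show that $D=C(\mathcal M')/Q$ is $(b-c)$-high.

The terms of $D$ are free over $B=\mathbb F_p[v]/(v^p)$, so $v^{p-c}D\cong(v^{p-c}B)\otimes_BD$. By (2.4), this complex is $(b+p-c-\theta)$-high, that is, $(b-c+\beta)$-high. By (R2), $D/v^{p-c}D$ is $(b-c)$-high. Multiplication by $v^c$ maps $D/v^{p-c}D$ isomorphically onto $v^cD$ and raises degrees by $c$. Therefore $v^cD$ is $b$-high.

Finally, $C(\mathcal M)/Q$ consists of $D$ and $X$, joined up to sign by the projection $D\to D/v^cD$. It contains $v^cD$ as a subcomplex. The quotient by $v^cD$ is, up to signs, the cone of the identity map of $D/v^cD$, which is exact. Thus $C(\mathcal M)/Q$ is $b$-high. So is $Q$, by (2.5) and $\beta\ge1$. Rule (R1) completes the proof. ∎

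*Remark* 2.1. Deletion–restriction sequences are a standard tool for arrangements; see [ET22] for a version with coefficients. Annihilators in truncated polynomial algebras were used by Yu [Y25] for the additive basis conjecture with $p=3$.

A *list* $F$ in $V$ is a finite sequence of nonzero vectors, and $|F|$ is its length. We call $F$ *null* if the product of its terms is zero in $A(V)$. The list $F/W$ in $V/W$ consists of the nonzero images of the terms of $F$. The *multiplicity* of a line is the number of terms lying on it.

For each line of $V/W$, take the largest multiplicity of a line of $V$ mapping onto it. Let $\mu(F,W)$ be the sum of these numbers.

**Lemma 2.2.** *If $F$ is null, then there is a subspace $W\ne0$ with*
$$|F|-\mu(F,W)\ge\theta\dim W+\beta.$$

*Proof.* Adding a term raises $|F|$ by $1$ and $\mu(F,W)$ by at most $1$. So we may assume that no proper sublist of $F$ is null. Up to a nonzero scalar, the product of $F$ is then $\prod_{i\in E}v_i^{c_i}$, with pairwise nonproportional $v_i$ and $1\le c_i\le p$. The resulting weighted system $\mathcal M$ satisfies $\mu(\mathcal M/W)=\mu(F,W)$.

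Fix $j\in E$, put $v=v_j$, and let $g$ be the product with one factor $v$ omitted. Then $g\ne0$ and $vg=0$. By (2.1), $g=v^{p-1}u$ with $u$ homogeneous of degree $|F|-p$. The image $\bar u$ of $u$ in $A(V/\langle v\rangle)$ is nonzero.

For $i\ne j$ we have $v_i^{p-c_i}g=0$, so (2.1) gives $\bar v_i^{\,p-c_i}\bar u=0$. Since $\bar v_i\ne0$, another use of (2.1) shows that $\bar v_i^{\,c_i}$ divides $\bar u$. By (2.3), $\bar u$ is a nonzero element of $H^0(C(\mathcal M/\langle v\rangle))$. Theorem 2.1 yields
$$|F|-p\ge b(\mathcal M/\langle v\rangle)=\mu(F,W)+\theta(\dim W-1)$$
for some $W$ containing $v$. As $p-\theta=\beta$, the lemma follows. ∎

We want to apply Lemma 2.2 repeatedly, passing from $F$ to $F/W$. To account for lines that merge, we use the function
$$\varphi(0)=0,\qquad\varphi(x)=\frac x2\log_2\frac{4\theta}x\quad(0<x\le\theta),\qquad\varphi(x)=\theta\quad(x\ge\theta).$$
It is concave and nondecreasing, hence subadditive, and $\varphi(x)\ge x$ on $[0,\theta]$. Also $1\le\varphi(1)\le\theta$ and $\lambda(p)=\theta/\varphi(1)$.

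We claim that
$$\varphi(x)+\varphi(y)-\varphi(x+y)\ge y\qquad\text{for }0\le y\le\min\{x,\theta\}. \tag{2.6}$$
By concavity, the left side is at least $2\varphi(y)-\varphi(2y)$. This equals $y$ when $y\le\theta/2$. On $[\theta/2,\theta]$, the function $2\varphi(y)-\varphi(2y)-y=2\varphi(y)-\theta-y$ is concave and vanishes at both endpoints. This proves (2.6).

Let $\Phi(F)$ be the sum of $\varphi(x)$ over the multiplicities $x$ of all lines.

**Lemma 2.3.** *Let $F$ be null.*

(i) *If every line has multiplicity at most $\theta$, then $\Phi(F)-\Phi(F/W)\ge\theta\dim W+\beta$ for some $W\ne0$.*

(ii) *If a line $W$ has multiplicity greater than $\theta$, then $\Phi(F)-\Phi(F/W)\ge\theta$.*

*Proof.* (i) Take $W$ from Lemma 2.2. A line in $W$ of multiplicity $x$ contributes $\varphi(x)\ge x$ to the difference. Let $x_1\ge x_2\ge\cdots$ be the multiplicities of the lines mapping onto a given line of $V/W$. By repeated use of (2.6), these lines contribute
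$$\sum_i\varphi(x_i)-\varphi\Bigl(\sum_ix_i\Bigr)\ge x_2+x_3+\cdots.$$
Summing gives $\Phi(F)-\Phi(F/W)\ge|F|-\mu(F,W)$.

(ii) The line $W$ contributes $\theta$. By subadditivity, the merging of the other lines contributes a nonnegative amount. ∎

**Theorem 2.2.** *Let $\dim V=n\ge1$, and suppose that $F/W$ is null for every subspace $W\ne V$. Then $|F|\ge1+\lambda(p)n$. If moreover every line has multiplicity at most $\theta$, then $\Phi(F)>\theta n$.*

*Proof.* Apply Lemma 2.3 to $F$, then to the resulting quotient list, and so on. This gives a chain $0=W_0<W_1<\dots<W_l=V$ with
$$\Phi(F/W_{i-1})-\Phi(F/W_i)\ge\theta\dim(W_i/W_{i-1}).$$
There is an additional $\beta$ on the right whenever part (i) is used.

Suppose that part (i) is used at least once. This is so under the extra assumption of the theorem. Then
$$\varphi(1)|F|\ge\Phi(F)\ge\theta n+\beta.$$
Both assertions follow, since $\beta\ge\theta\ge\varphi(1)$.

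Otherwise $l=n$, and each step removes more than $\theta$ terms. The last step removes at least $p$ terms, because a null list in dimension one has length at least $p$. Hence
$$|F|\ge\theta(n-1)+p=\theta n+\beta\ge\lambda(p)n+1.\qquad∎$$

## 3. Proofs of Theorems 1.3–1.5

The first lemma is the usual passage from a cover to a polynomial identity, as in [J77, AT89].

**Lemma 3.1.** *Let the hyperplanes $\ell_i(x)=t_i$ $(1\le i\le k)$ form a minimal cover of a finite $\mathbb F_p$-space $U$. Let $V$ be the span of the list $F=(\ell_1,\dots,\ell_k)$. Then $F/W$ is null for every subspace $W\ne V$ of $V$.*

*Proof.* After factoring out the common kernel of the $\ell_i$, we may assume that $V=U^*$. The hyperplanes with $\ell_i\in W$ form a proper subsystem, so they miss some point $x_0$. They then miss all of $x_0+W^\perp$. Therefore the polynomial
$$\prod_{\ell_i\notin W}\bigl(\ell_i(y)+\ell_i(x_0)-t_i\bigr)$$
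vanishes at every point $y$ of $W^\perp$, a space whose dual is $V/W$.

Choose coordinates $y_1,y_2,\dots$ on $W^\perp$. Repeatedly replacing $y_j^p$ by $y_j$ reduces this polynomial to zero. Each replacement lowers the degree of the monomial concerned. So every monomial in its top homogeneous part has an exponent at least $p$. That part is the product of $F/W$, which is thus zero in $A(V/W)$. ∎

*Proof of Theorem 1.4.* Combine Lemma 3.1 with Theorem 2.2. ∎

*Proof of Theorem 1.5.* Condition (1.5) says that $r\varphi(a)\le\theta$. If there is no such $x$, then the hyperplanes $(M_jx)_i=t$ with $t\in T_{ij}$ cover $\mathbb F_p^n$. Take a minimal subcover, and let its list $F$ span a space $V$ of dimension $n'\ge1$.

Each $M_j$ has at most $n'$ rows in $V$, and each row is used at most $a$ times. Hence $\Phi(F)\le rn'\varphi(a)\le\theta n'$. A line contains at most one row of each $M_j$, so its multiplicity is at most $ra\le r\varphi(a)\le\theta$. By Lemma 3.1, this contradicts Theorem 2.2. ∎

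**Lemma 3.2.** *Let $L\le M$ and $K$ be subnormal subgroups of finite index in $G$. Every composition factor from $L\cap K$ to $M\cap K$ is isomorphic to one from $L$ to $M$.*

*Proof.* It suffices to treat the case in which $L$ is normal in $M$ and $M/L$ is simple. Then $(M\cap K)/(L\cap K)\cong(M\cap K)L/L$. The latter group is subnormal in $M/L$, so it is trivial or all of $M/L$. ∎

In particular, intersecting all the $G_i$ with $K$ creates no new exceptional prime. Neither does passing to a subsystem.

We now prove Theorem 1.3 for minimal covers. Covering cosets of smaller and smaller subgroups is a device from [S06] and [Sz07]. Case 1 below adapts [S06, Theorem 2.2], and the enlargement in Case 2 follows [NPT21].

**Lemma 3.3.** *Let (1.1) be a minimal cover of $G$ with all $G_i$ subnormal, and let $P$ contain its exceptional primes. Then $k\ge1+d_P(G,H)$.*

*Proof.* Fix $P$. We use induction on $k$, for all groups at once. For fixed $k$ we use induction on the number of $G_i$ that are not maximal normal subgroups of $G$. The case $k=1$ is trivial. Let $k\ge2$, so that every $G_i$ is proper.

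Let $K$ be subnormal of finite index, and let $I$ be a minimal set of indices whose cosets cover $xK$. Then $\{x^{-1}a_iG_i\cap K\}_{i\in I}$ is a minimal cover of $K$ by cosets of the subnormal subgroups $G_i\cap K$. Its exceptional primes lie in $P$. If $|I|<k$, the induction hypothesis gives
$$|I|\ge1+d_P(K,K\cap G_I). \tag{3.1}$$

We shall use the following procedure. Start with $J_0\subsetneq[1,k]$ and a subnormal subgroup $K_0$ with $H\le K_0\le G_{J_0}$. Suppose that $J_t\ne[1,k]$ and $K_t\le G_{J_t}$ have been defined. By minimality, the cosets indexed by $J_t$ miss some point $x$, and hence they miss $xK_t$. Choose a minimal $I_t\subseteq[1,k]\setminus J_t$ whose cosets cover $xK_t$, and put
$$J_{t+1}=J_t\cup I_t,\qquad K_{t+1}=K_t\cap G_{I_t}.$$
After $s\ge1$ steps we reach $J_s=[1,k]$ and $K_s=H$. If $|I_t|<k$ for all $t$, then summing (3.1) gives
$$k\ge|J_0|+s+d_P(K_0,H). \tag{3.2}$$

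*Case 1: some $G_j$ lies in a normal subgroup $N$ of prime index $p\notin P$.*

Put $I=\{i:G_i\not\le N\}$, a proper subset of $[1,k]$. We first show that $G_IN=G$. This is clear if $I=\emptyset$. Otherwise choose $l\in I$ with the largest number of composition factors $C_p$ from $G_l$ to $G$.

Let $i\in I$. By the choice of $l$, the number of factors $C_p$ from $G_l\cap G_i$ to $G_l$ is at most the number from $G_l\cap G_i$ to $G_i$. Since $p$ is not exceptional, one of these two numbers is zero, so the first is zero. Now intersect $G_l$ with the $G_i$ $(i\in I)$ one at a time. Lemma 3.2 shows that there is no factor $C_p$ from $G_I$ to $G_l$. But $G_l/(G_l\cap N)\cong C_p$. Hence $G_I\not\le N$, and $G_IN=G$.

The cosets indexed by $I$ miss some coset $xG_I$, and $xG_I$ meets every coset of $N$. Each $a_iG_i$ with $i\notin I$ lies in a single coset of $N$. Therefore each of the $p$ cosets of $N$ contains a member of (1.1).

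Run the procedure with $J_0=\emptyset$ and $K_0=N$. The members chosen in one step all meet one and the same coset of $N$. So the $p$ members just found are chosen in different steps. Thus $s\ge p$, and $|I_t|<k$ for all $t$. By (3.2),
$$k\ge p+d_P(N,H)=1+d_P(G,H).$$

*Case 2: Case 1 does not apply, and some $G_i$, say $G_k$, is not maximal normal.*

Choose a maximal normal subgroup $N$ containing $G_k$, and replace $a_kG_k$ by $a_kN$. Each quotient $G_i/(G_i\cap N)$ is trivial or isomorphic to $G/N$, and $|G/N|$ is not a prime outside $P$. So the exceptional primes of the new cover still lie in $P$.

Take a minimal subcover of the new cover. It consists of $a_kN$ and the cosets indexed by some nonempty $J\subseteq[1,k-1]$. Either it has fewer than $k$ members, or it has $k$ members and fewer subgroups that are not maximal normal. By induction,
$$|J|\ge d_P(G,G_J\cap N)\ge d_P(G,G_J).$$
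Run the procedure for the original cover, with $J_0=J$ and $K_0=G_J$. Since $J\neq\emptyset$, (3.2) applies and gives
$$k\ge d_P(G,G_J)+1+d_P(G_J,H)=1+d_P(G,H).$$

*Case 3: Case 1 does not apply, and every $G_i$ is maximal normal.*

If some $G_i$ has prime index $p$, let $I=\{i:[G:G_i]=p\}$. Otherwise let $I=\{i:G_i=G_1\}$. Suppose that $I'=[1,k]\setminus I$ is nonempty. We claim that $G_IG_{I'}=G$.

In the first situation, $G/G_I$ is a $p$-group, while $G/G_{I'}$ has no composition factor $C_p$ by Lemma 3.2. Their common quotient $G/G_IG_{I'}$ is therefore trivial. In the second situation, each $G_i$ with $i\in I'$ maps onto the nonabelian simple group $G/G_1$. So does the iterated commutator of these normal subgroups, and it lies in $G_{I'}$. This proves the claim.

The cosets indexed by $I$ miss some $xG_I$, and those indexed by $I'$ miss some $yG_{I'}$. By the claim, $xG_I\cap yG_{I'}\ne\emptyset$. This is impossible for a cover. Hence $I=[1,k]$.

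In the first situation, $G/H\cong\mathbb F_p^n$ with $p\in P$, and Theorem 1.4 gives $k\ge1+\lambda(p)n=1+d_P(G,H)$. In the second, (1.1) consists of all the cosets of $G_1$, so $k=|G/G_1|=1+d_P(G,H)$. ∎

*Proof of Theorem 1.3.* By Lemma 3.3, inequality (3.1) now holds for every minimal cover of a coset $xK$ by members of (1.1), with no restriction on $|I|$.

Let $m=m(\mathcal A)$. We construct sets $\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_s=[1,k]$. Write
$$m_t=\min_{x\in G}|J_t^*(x)|,$$
so that $m_0=0$, $m_s=m$, and $m_t\le m$ for all $t$.

Suppose that $J_t\ne[1,k]$. If $m_t<m$, choose $x$ with $|J_t^*(x)|=m_t$. If $m_t=m$, use regularity to choose $x$ such that $J_t^*(x)$ differs from every set $[1,k]^*(y)$. The map $J_t^*$ is constant on $xG_{J_t}$. So in both cases every point of $xG_{J_t}$ lies in a member of (1.1) whose index is outside $J_t$.

Choose a minimal $I_t\subseteq[1,k]\setminus J_t$ whose cosets cover $xG_{J_t}$, and put $J_{t+1}=J_t\cup I_t$. By (3.1),
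$$|I_t|\ge1+d_P(G_{J_t},G_{J_{t+1}}).$$
Summing over $t$ gives $k\ge s+d_P(G,H)$.

It remains to show that $s\ge m$. By the minimality of $I_t$, some point of $xG_{J_t}$ lies in exactly one of the cosets indexed by $I_t$. Hence $m_{t+1}\le m_t+1$ when $m_t<m$. The same inequality is trivial when $m_t=m$. Thus $m=m_s\le s$, and (1.4) follows. ∎
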